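\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Non-linear stability and pinch-off\\ of a cylinder of spinning D0 branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spinning D0 branes can form a supersymmetric fuzzy cylinder. The BPS bound does not guarantee its stability, because infinitely many other configurations saturate the same bound. Working in the classical matrix model, we prove that the singly wound cylinder of finite height is non-linearly stable for all time, for every radius $R$ and every number $N$ of D0 branes, against perturbations of all nine matrices. We also prove that the infinite cylinder is non-linearly unstable. The radius of a tall cylinder evolves as the modulus of a free Schr\"odinger wave function, and at large $N$ the least energy that pinches it axisymmetrically is $\pi^2T_0R^4/(2\lambda^2N)$, where $T_0$ is the D0 mass and $\lambda=2\pi l_s^2$.
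\end{abstract}

\section{Introduction and results}

A cluster of D0 branes can expand into a fuzzy brane of higher dimension, supported by a background flux~\cite{Myers} or by its own rotation~\cite{HS}. The simplest supersymmetric example of the second kind is the supertube~\cite{MT}, whose matrix form was found by Bak and Lee~\cite{BL}. Loh, Rodolfa and Sahakian~\cite{LRS} wrapped it on a circle. They obtained a cylinder of finite height, related its angular speed to its geometry, and proposed a critical radius. They also wrote down the quadratic fluctuation action, and they expected stability on the strength of the BPS bound.

That bound, however, is also saturated by tubes of arbitrary cross section~\cite{MNT,Shepard} and by tubes accompanied by free D0 branes~\cite{BL}. It does not stop a perturbed cylinder from drifting far along these flat directions. Earlier studies of the dynamics treat linear fluctuations~\cite{BL,BK,BS} or special motions in the continuum description~\cite{CO,GMS}. To our knowledge, neither non-linear stability nor instability has been established for the matrix cylinder.

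Here we settle this question for the cylinder with one lateral winding, in the classical Yang--Mills approximation used for the perturbation analysis of~\cite{LRS}. The parameters are the number of D0 branes $N$, the circumference $L$ of the compact direction, and the radius $R$. The angular speed is $\omega=L/(\lambda N)$. The conserved charges are the energy $E$, the angular momentum $J$, and the fundamental string charge $Q$. Our results, stated precisely in the text, are these:

\begin{itemize}
\item The relation for $\omega$ is the equality case of a sharp bound. Every BPS state obeys $E\ge\omega J$, that is $J\le NQ$, and only the cylinder saturates it. This bound was proved for continuum tubes in~\cite{MNT} and checked on matrix examples in~\cite{BK}. We obtain it at finite $N$, without an ansatz, from an identity that also holds for non-BPS states.

\item The cylinder of finite height is non-linearly stable for all time, for all $N$, $R$ and $L$. No symmetry is imposed on the perturbation. At fixed $R$ and $\omega$ the estimate allows an energy of order $1/N$ above the BPS bound, and this order is optimal.

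\item A slightly perturbed tube of any shape stays bound forever if $J>(N-1)Q$. This fails at $J=(N-1)Q$.

\item Long axisymmetric waves of finite amplitude obey the free Schr\"odinger equation. As a result, at large $N$ the critical energy for an axisymmetric pinch-off is
\begin{equation}\label{Ecr}
\EE_{cr}=\frac{\pi^2T_0R^4}{2\lambda^2N}\ .
\end{equation}
For thin cylinders, $R\ll L/N$, the same threshold holds without axial symmetry.

\item The infinite cylinder of~\cite{BL} is non-linearly unstable. Kicking finitely many D0 branes with an arbitrarily small total energy can make its radius arbitrarily small somewhere.
\end{itemize}

Section 2 sets up the model and derives the basic identity. Section 3 proves stability, and Section 4 determines the critical energy. Section 5 returns to the critical radius of~\cite{LRS} and lists what remains open. The error estimate for the Schr\"odinger limit is in Appendix A.

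\section{The fuzzy cylinder and its charges}

We use units with $T_0\lambda^2=1$ and the gauge $A_0=0$. The equations of motion and the Gauss constraint are
\begin{equation}\label{eom}
\ddot\Phi^I=-[\Phi^J,[\Phi^J,\Phi^I]]\ ,\qquad [\Phi^I,\dot\Phi^I]=0\ .
\end{equation}
Write $Y=\Phi^3$, denote the other eight matrices by $X^i$, and put $Z=X^1+iX^2$. The index $a$ runs from $4$ to $9$. Following~\cite{Taylor}, we compactify by letting the matrices act on $\mathbb C^N$-valued functions of an angle $\theta$:
\begin{equation}
Y=-iN\omega\,\partial_\theta+A(\theta)\ ,\qquad X^i=X^i(\theta)\ ,\qquad \Tr=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\mathrm{tr}\ .
\end{equation}
This is Yang--Mills theory with scalars in $1+1$ dimensions, where smooth data give solutions for all time~\cite{GV}. We consider smooth solutions, in the frame where $\Tr X^i=\Tr\dot X^i=0$. We write $\|F\|^2=\Tr F^\dagger F$, summed over $i$ when $F$ carries that index.

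Besides the energy $E$, the motion conserves the angular momentum and the momentum along $\theta$:
\begin{equation}
J=\im\Tr Z^\dagger\dot Z\ ,\qquad Q=\frac1{N\omega}\Tr\big(\dot X^i\,i[Y,X^i]\big)\ .
\end{equation}
With $B^i=\dot X^i-i[Y,X^i]$, we form the two conserved combinations
\begin{equation}\label{excess}
\EE\equiv E-N\omega Q=\tfrac12\|\dot Y\|^2+\tfrac12\|B\|^2+\tfrac12\sum_{i<j}\|[X^i,X^j]\|^2\ ,\qquad D\equiv NQ-J\ .
\end{equation}
The BPS states are those with $\EE=0$~\cite{BL}.

\subsection{The rotating solution}

Take $A=\mathrm{diag}(0,\omega,\dots,(N-1)\omega)$, so that $Y$ has spectrum $\omega\mathbb Z$. With $r=R/\lambda$, the cylinder is
\begin{equation}\label{cyl}
Y|n\rangle=\omega n|n\rangle\ ,\qquad Z|n\rangle=re^{i\omega t}|n+1\rangle\ ,\qquad X^a=0\ .
\end{equation}
It has $Q=\omega r^2$ and $\EE=D=0$. Up to orientation, this is the solution of~\cite{LRS} with lateral winding $k_1=1$. The longitudinal winding of~\cite{LRS} enters only through the period of $\lambda\Phi^3$, and that period is our $L$. For any solution with $Q>0$ we define $r$ by $Q=\omega r^2$.

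\subsection{Representation by sites and links}

Consider an arbitrary configuration at a fixed time. A gauge transformation makes $A$ constant and diagonal. Hence $Y$ has an orthonormal eigenbasis $|n\rangle$, $n\in\mathbb Z$, with
\[
y_n\le y_{n+1}\ ,\qquad y_{n+N}=y_n+N\omega\ ,\qquad |n+N\rangle=e^{i\theta}|n\rangle\ .
\]
Matrix elements of functions of $\theta$ are unchanged when both indices are shifted by $N$. They decay rapidly away from the diagonal, and $\Tr F=\sum_{n=1}^NF_{nn}$.

For sequences we write $\nabla f_n=f_{n+1}-f_n$ and $\osc f=\max_{m,n}|f_m-f_n|$. Sums and the norms $\|f\|_p$ are taken over one period. The gaps $d_n=\nabla y_n$ have mean $\omega$. The diagonal entries are $x_n^i=X^i_{nn}$ and $\zeta_n=Z_{nn}$.

We describe the off-diagonal entries as \emph{links}. Each pair of sites $m>l$ carries eight links, with amplitudes $q$ and spins $s$ given by
\[
q=Z_{ml}\ \ (s=1)\ ,\qquad q=(Z^\dagger)_{ml}\ \ (s=-1)\ ,\qquad q=\sqrt2\,X^a_{ml}\ \ (s=0)\ .
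\]
A link has length $k=m-l\ge1$ and height $h=y_m-y_l\ge0$. Let $p$ and $b$ be the corresponding entries of $\dot X$ and $B$, so that $p=ihq+b$. The current on the link is
\begin{equation}\label{current}
I=\im(q^*p)=h|q|^2+\im(q^*b)\ .
\end{equation}
The symbol $\sum_\ell$ sums over links modulo the shift by $N$. The symbol $\sum_{\ell\ni n}$ sums over all links that cross the $n$-th gap, meaning $l\le n<m$. Thus
\begin{equation}\label{count}
\sum_n\sum_{\ell\ni n}(\cdots)=\sum_\ell k\,(\cdots)\ ,\qquad \sum_nd_n\sum_{\ell\ni n}(\cdots)=\sum_\ell h\,(\cdots)\ .
\end{equation}
In these variables the charges read
\[
N\omega Q=\sum_\ell hI\ ,\qquad J=\sum_\ell sI+J_0\ ,\qquad J_0=\sum_n\im(\zeta_n^*\beta_n)\ ,
\]
where $\beta_n=(\dot Z)_{nn}=(B^1+iB^2)_{nn}$. Note that $\sum_n\beta_n=0$ and $\|\beta\|_2^2+\sum_\ell|b|^2\le2\EE$.

Since $[Y,\dot Y]_{nn}=0$, the diagonal part of the Gauss constraint says that the current entering each site equals the current leaving it. (A special case of this flux conservation appears in~\cite{BK}.) The flux through a gap is therefore independent of the gap, and (\ref{count}) identifies its value:
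\begin{equation}\label{flux}
\sum_{\ell\ni n}I=Q\qquad\text{for every }n\ .
\end{equation}
Summing over $n$ gives $NQ=\sum_\ell kI$. We arrive at the identity on which the stability proofs rest:
\begin{equation}\label{master}
D=W+\sum_\ell(k-s)\im(q^*b)-J_0\ ,\qquad W\equiv\sum_\ell(k-s)\,h\,|q|^2\ .
\end{equation}
Every term of $W$ is non-negative, because $k\ge1\ge s$.

The only links absent from $W$ are the \emph{principal} links, with $k=s=1$. We write $\rho_n=|Z_{n+1,n}|$ for their moduli, which are the local radii, and $u_n=\rho_n^2$. All other links have $k/2\le k-s\le2k$. We mark sums over them with a prime and measure their size by
\[
\sigma^2={\sum_\ell}'k^2|q|^2\ .
\]

We also need some entries of the commutators. Define the cross-sectional area, in units of $\pi$, by $a_n=\sum_{\ell\ni n}s|q|^2$. Then $[Z^\dagger,Z]_{nn}=a_n-a_{n-1}$. Since $[Z^\dagger,Z]=2i[X^1,X^2]$, equations (\ref{excess}) and (\ref{count}) give
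\begin{equation}\label{area}
\|\nabla a\|_2^2\le8\EE\ ,\qquad \osc a\le\sqrt{2N\EE}\ ,\qquad \|a-u\|_1\le\sigma^2\ .
\end{equation}
Next, rephase the basis so that $Z_{n+1,n}=\rho_n$; this can be done keeping all matrix elements periodic. Let $\eta$ be $Z$ with its diagonal and principal entries removed, and let $\hat X^a$ be $X^a$ with its diagonal removed. Both have norm at most $\sigma$. With $g_n=\eta_{n+1,n-1}$, matrix multiplication gives
\begin{align}
[Z,Z^\dagger]_{n+1,n}&=-\rho_n\nabla\zeta_n^*+\rho_{n-1}g_n-\rho_{n+1}g_{n+1}+\eta_{n,n+1}^*\nabla\zeta_n+[\eta,\eta^\dagger]_{n+1,n}\ ,\label{c1}\\
[Z,X^a]_{n+1,n}&=-\rho_n\nabla x_n^a+\hat X^a_{n+1,n}\nabla\zeta_n+[\eta,\hat X^a]_{n+1,n}\ .\label{c2}
\end{align}

\begin{result}
Every BPS state obeys $J\le NQ$. If $Q>0$, equality holds only for the cylinder (\ref{cyl}), up to gauge transformations, translations and rotations about the axis.
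\end{result}

Indeed, $\EE=0$ reduces (\ref{master}) to $D=W\ge0$. If $W=0$, then (\ref{flux}) reads $d_nu_n=Q>0$. All heights are then positive, so $W=0$ forces $\sigma=0$. By (\ref{area}), $u_n$ is constant, so $d_n=\omega$ and $u_n=r^2$. Finally, (\ref{c1}) and (\ref{c2}) make $x_n$ constant.

\section{Non-linear perturbations of the cylinder}

Away from the BPS locus $D$ has no definite sign, since a slow and distant D0 brane can make $J_0$ arbitrarily large. To use $\EE$ and $D$ as Lyapunov functions, in the spirit of the energy--momentum method~\cite{GSS}, we must control the positions $x_n$ as well.

\subsection{Stability for all time}

We measure the deviation from the cylinder by the gauge invariant quantity
\begin{equation}
\Delta=\max_n\Big|\frac{d_n}\omega-1\Big|+\max_n\Big|\frac{\rho_n}r-1\Big|+\frac{\osc x}r+\frac\sigma r\ .
\end{equation}
It controls every entry of the nine matrices, up to symmetries. Together with $\EE$ it also controls the velocities, through (\ref{excess}). Put $D_+=\max(D,0)$.

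\begin{result}\label{stab}
There are constants $c,C>0$, independent of $N$, $r$ and $\omega$, with the following property. For a solution with $Q>0$, define the conserved quantity $\epsilon\ge0$ by
\begin{equation}
\epsilon^2=\frac{D_+}Q+\frac{N\EE}{r^2\min(r,\omega)^2}\ .
\end{equation}
If $\epsilon\le c$ and $\Delta(0)\le c$, then $\Delta(t)\le C\epsilon$ for all $t\in\mathbb R$.
\end{result}

Both $\epsilon$ and $\Delta(0)$ tend to zero with the size of a perturbation of (\ref{cyl}). The cylinder is therefore Lyapunov stable modulo symmetries.

We prove the main estimate in a slightly more general form, which is needed again in Section 4. Let
\begin{equation}
\delta^2=\frac1Q\Big(D_++\frac{N\EE}{\min(r,\omega)}\Big)\ ,\quad\text{so that}\quad \sqrt{N\EE}\le\delta\omega r\ ,\quad \frac{N\EE}r\le\delta^2Q\ ,\quad \delta\le\epsilon\ .
\end{equation}

\begin{lemma}\label{key}
For each $K\ge2$ there are $c_K,C_K>0$, depending only on $K$, with the following property. Suppose that at some instant all $d_n/\omega$ and $\rho_n/r$ lie in $[1/K,K]$, that $\sigma\le c_Kr$, and that $\delta\le c_K$. Then at that instant
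\[
\sigma\le C_K\delta r\ ,\qquad |d_nu_n-Q|\le C_K\delta Q\ ,\qquad \osc x\le C_K\Big(\delta r+\frac{\sqrt{N\EE}}r\Big)\ .
\]
\end{lemma}

\noindent\emph{Proof.} The symbol $\lesssim$ hides constants that depend only on $K$. Put $\Gamma=\sqrt{N\EE}+\sigma^2$. By (\ref{area}), $\|\nabla u\|_1\lesssim\Gamma$, and so $\|\nabla\rho\|_1\lesssim\Gamma/r$.

We first locate the axis. In terms of $w_n=\zeta_n+g_n^*$, equation (\ref{c1}) becomes
\begin{align*}
\rho_n\nabla w_n^*={}&-[Z,Z^\dagger]_{n+1,n}-g_n\nabla\rho_{n-1}-g_{n+1}\nabla\rho_n\\
&+\eta^*_{n,n+1}(\nabla w_n-\nabla g_n^*)+[\eta,\eta^\dagger]_{n+1,n}\ .
\end{align*}
Summing absolute values and using the Cauchy--Schwarz inequality, we find
\[
r\|\nabla w\|_1\lesssim\sqrt{N\EE}+\sigma\|\nabla\rho\|_1+\sigma\|\nabla w\|_1+\sigma^2\ .
\]
For small $c_K$ the third term is absorbed on the left. Hence $\|\nabla w\|_1\lesssim\Gamma/r$ and $\|\nabla\zeta\|_2\lesssim\Gamma/r+\sigma$. In the same way, (\ref{c2}) gives
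\[
r\|\nabla x^a\|_1\lesssim\sqrt{N\EE}+\sigma\|\nabla\zeta\|_2+\sigma^2\lesssim\Gamma\ .
\]
Because $\sum_n\beta_n=0$, we may replace $\zeta_n$ by $\zeta_n-w_0$ in $J_0$. Therefore
\begin{equation}\label{axis}
\osc x\lesssim\frac\Gamma r+\sigma\ ,\qquad |J_0|\lesssim\Big(\frac{\sqrt N\,\Gamma}r+\sigma\Big)\sqrt\EE\ .
\end{equation}

Next we bound the non-principal links. Since $h\ge\omega k/K$, we have $\omega\sigma^2\lesssim W$. On the other hand, (\ref{master}) and (\ref{axis}) give
\[
W\lesssim D_++\sigma\sqrt\EE+\frac{N\EE}r+\frac{\sqrt{N\EE}}r\,\sigma^2\lesssim\omega\big(\delta^2r^2+\delta r\sigma+\delta\sigma^2\big)\ .
\]
For small $\delta$ it follows that $\sigma\lesssim\delta r$ and $W\lesssim\delta^2Q$. The bound on $\osc x$ now follows from (\ref{axis}).

Finally we use (\ref{flux}). At most $k$ translates of a link cross a given gap, so
\[
|d_nu_n-Q|\le\rho_n\sqrt{2\EE}+{\sum_\ell}'k\big(h|q|^2+|q||b|\big)\le2W+(\rho_n+\sigma)\sqrt{2\EE}\lesssim\delta Q\ .\qquad\square
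\]

\medskip
To obtain Result~\ref{stab}, take $K=2$ and suppose that $\Delta,\epsilon\le c_0$ at some instant, with $c_0$ small. The lemma and (\ref{area}) give $\osc u\lesssim\epsilon r^2$ and $d_nu_n=\omega r^2(1+O(\epsilon))$. The $d_n$ are positive with mean $\omega$. Averaging over $n$ therefore gives $u_n=r^2(1+O(\epsilon))$, and then $d_n=\omega(1+O(\epsilon))$.

Thus $\Delta\le c_0$ implies $\Delta\le C\epsilon$, with an absolute constant $C\ge1$. Choose $c=c_0/(2C)$. The gaps of $Y$ are continuous in time, and $\Delta$ is continuous while they are positive. So $\Delta$ can never reach $c_0$, and $\Delta\le C\epsilon$ holds forever.

\subsection{Other cross sections}

The same identity shows how much angular momentum is needed to hold a tube together.

\begin{result}\label{bind}
Let $N\ge2$, and consider a BPS state with $J>(N-1)Q$. There is an $M$ such that $\|X(t)\|\le M$ for all $t$, for every solution whose $E$, $Q$, $J$ and $\|X(0)\|$ are close enough to those of this state. The statement is false for $J=(N-1)Q$.
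\end{result}

Put $\kappa=Q-D>0$, and suppose that $\|X\|\le M$ at some instant. Let $o(1)$ denote terms that vanish uniformly as $\EE\to0$ at fixed $M$ and $N$. Since $k\le N+h/\omega$ and $\sum_\ell h^2|q|^2\le2E$, the sum $\sum_\ell k^2|q|^2$ is bounded. All terms in (\ref{flux}) and (\ref{master}) that contain $b$ or $\beta$ are then $o(1)$. Hence $W=D+o(1)$, and
\[
Q-d_na_n=\sum_{\ell\ni n}(h-sd_n)|q|^2+o(1)\ .
\]
The sums on the right are non-negative, and by (\ref{count}) they add up to $W$. Thus
\[
\kappa-o(1)\le d_na_n\le Q+o(1)\ .
\]
Some gap is at least $\omega$, and $\osc a=o(1)$. So $a_n\le Q/\omega+o(1)$ for every $n$, and consequently $d_n\ge\omega\kappa/Q-o(1)$. The energy now bounds $\sum_\ell|q|^2$ independently of $M$.

It remains to bound the diagonal. Write $X_{n+1,n}=e+if$ with $e,f\in\mathbb R^8$. The links of length one contribute $\tilde a_n=4(f^1e^2-e^1f^2)$ to $a_n$. A link with $k\ge2$ has at most $\lceil k/N\rceil\le k-s$ translates crossing a given gap. Therefore (\ref{flux}) gives $Q-d_n\tilde a_n\le W+o(1)$, and so
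\[
4|e\wedge f|\ge\tilde a_n\ge\frac\kappa{N\omega}-o(1)\ .
\]
The entries $[X^i,X^j]_{n+1,n}$ are $o(1)$. They equal the components of $\nabla x_n\wedge(e+if)$ plus terms quadratic in the links. The elementary inequality
\[
|v|\,|e\wedge f|\le|e|\,|v\wedge f|+|f|\,|v\wedge e|\ ,
\]
applied to $v=\nabla x_n$, then bounds $\nabla x_n$ independently of $M$. Since $\sum_nx_n=0$, we get $\|X\|\le M_0$ for small enough $\EE$, with $M_0$ independent of $M$. Choosing $M$ larger than $M_0$ and $\|X(0)\|$, we conclude by continuity in time.

For the last claim, take the direct sum of a cylinder of $N-1$ branes and one D0 brane at rest. It is BPS with $J=(N-1)Q$, and any transverse relative velocity separates the two blocks without bound.

\section{A critical energy for tall cylinders}

The energy allowed by Result~\ref{stab} shrinks like $1/N$. We now show that this reflects the true dynamics. Throughout this section $r$ and $\omega$ are fixed.

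\subsection{A Schr\"odinger equation for the radius}

Equations (\ref{eom}) preserve the axisymmetric form
\[
Y|n\rangle=y_n|n\rangle\ ,\qquad Z|n\rangle=z_n|n+1\rangle\ ,\qquad X^a=0\ ,
\]
in a fixed basis, where the $y_n$ need not remain ordered. The constraint says that $\im(z_n^*\dot z_n)=Q$ for all $n$. With $\rho_n=|z_n|$ and $\nabla^2u_n=u_{n+1}-2u_n+u_{n-1}$, the equations of motion become
\begin{equation}\label{chain}
\ddot y_n=d_nu_n-d_{n-1}u_{n-1}\ ,\qquad \ddot\rho_n=\frac{Q^2}{\rho_n^3}-d_n^2\rho_n+\tfrac12\rho_n\nabla^2u_n\ .
\end{equation}
The energy above the BPS bound is
\begin{equation}\label{chainE}
\EE=\tfrac12\sum_n\big(\dot y_n^2+\dot\rho_n^2+u_nf_n^2\big)+\tfrac18\sum_n(\nabla u_n)^2\ ,\qquad f_n\equiv\frac Q{u_n}-d_n\ .
\end{equation}
The same formulas describe the infinite cylinder. There $n$ runs over $\mathbb Z$ without periodicity, and $y_n-\omega n$, $\rho_n-r$ and their time derivatives are square summable.

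For the finite cylinder, let $\Lambda=N$ and let $\varphi$ be a smooth real function of period one. For the infinite cylinder, let $\Lambda$ be a large integer and let $\varphi$ be smooth and real with compact support. A \emph{kick} leaves the initial data of (\ref{cyl}) unchanged, except that
\begin{equation}\label{kick}
\dot y_n(0)=\frac{r^2}\Lambda\,\varphi'\Big(\frac n\Lambda\Big)\ ,\qquad\text{so that}\qquad \EE=\frac{r^4}{2\Lambda}\Big(\int\varphi'^2+o(1)\Big)\ .
\end{equation}
It respects the constraint and changes neither $Q$ nor $J$.

\begin{result}\label{schr}
Let $\psi(\xi,\tau)$ solve
\begin{equation}\label{S}
i\partial_\tau\psi=-\tfrac12\partial_\xi^2\psi\ ,\qquad \psi(\xi,0)=e^{i\varphi(\xi)}\ ,
\end{equation}
and suppose that $\psi$ has no zero for $0\le\tau\le\tau_0$. Then, after the kick (\ref{kick}),
\begin{equation}\label{limit}
\rho_n(t)=r\,\Big|\psi\Big(\frac{y_n(t)}{\Lambda\omega},\frac{r^2t}{\omega\Lambda^2}\Big)\Big|+O(1/\Lambda)
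\end{equation}
as $\Lambda\to\infty$, uniformly in $n$ and in $0\le t\le\tau_0\,\omega\Lambda^2/r^2$.
\end{result}

The proof is in Appendix A. The mechanism is that, in slow motions, the string flux ties the area to the line density of D0 branes, $u_n\simeq Q/d_n$. The branes then form a fluid without pressure, and the last term of (\ref{chainE}) becomes Madelung's quantum potential~\cite{Madelung}, with $Q$ in the role of $\hbar$.

\subsection{Pinching the cylinder}

In our units, (\ref{Ecr}) reads $\EE_{cr}=\pi^2r^4/(2N)$.

\begin{result}\label{pinch}
\begin{enumerate}
\item[(a)] Let $\gamma>1$ and $0<\mu<1$. For all large $N$ there is a kick with $\EE\le\gamma\EE_{cr}$ after which $\min_n\rho_n\le\mu r$ at some time $t\le\omega N^2/(4\pi r^2)$.
\item[(b)] Let $\gamma<1$. There are $\mu,c>0$, depending only on $\gamma$, such that the following holds for all large $N$. Every axisymmetric solution with $\EE\le\gamma\EE_{cr}$ has $\min_n\rho_n\ge\mu r$ at all times. If $r\le c\,\omega$, so does every solution, axisymmetric or not, with $\EE\le\gamma\EE_{cr}$, $D\le cQ$ and $\Delta(0)\le c$.
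\item[(c)] On the infinite cylinder, for every $0<\mu<1$ there are kicks of finitely many branes, with arbitrarily small $\EE$, after which $\min_n\rho_n\le\mu r$ at some time.
\end{enumerate}
\end{result}

\paragraph{Proof of (a).} We use the fractional Talbot effect~\cite{BerryKlein}. At $\tau_*=1/(4\pi)$ the mode $e^{2\pi im\xi}$ has acquired the phase $e^{-i\pi m^2/2}$, which is $1$ for even $m$ and $-i$ for odd $m$. Hence
\[
\psi(\xi,\tau_*)=\frac{1-i}2\,e^{i\varphi(\xi)}+\frac{1+i}2\,e^{i\varphi(\xi+1/2)}\ .
\]
This vanishes at $\xi=0$ if $\varphi(\frac12)-\varphi(0)=\pi/2$. The function $\varphi=\pi|\xi|$ on $[-\frac12,\frac12]$ meets this condition with $\int\varphi'^2=\pi^2$. So some smooth periodic $\varphi$ meets it with $\int\varphi'^2<\gamma\pi^2$, and then $\EE\le\gamma\EE_{cr}$ for large $N$ by (\ref{kick}). Now apply Result~\ref{schr}, with $\tau_0<\tau_*$ the first time at which $\min_\xi|\psi|=\mu/2$.

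\paragraph{Proof of (c).} Suppose first that $\psi(\xi,0)$ equals $e^{i\vartheta}$ for $|\xi|\le\xi_0$ and $1$ elsewhere. Then
\[
\psi(0,1)=1+(e^{i\vartheta}-1)P\ ,\qquad P=\frac1{\sqrt{2\pi i}}\int_{-\xi_0}^{\xi_0}e^{i\xi^2/2}\,d\xi\ .
\]
As $\xi_0$ runs from $0$ to $\infty$, $P$ moves continuously from $0$ to $1$. Choose $\xi_0$ with $\operatorname{Re}P=\frac12$. Then $|1-1/P|=1$, and the choice $e^{i\vartheta}=1-1/P$ gives $\psi(0,1)=0$.

The Schr\"odinger kernel at $\tau=1$ is bounded. Smoothing the phase on short intervals therefore gives a compactly supported $\varphi$ with $|\psi(0,1)|<\mu/2$. Apply Result~\ref{schr} as in (a) and let $\Lambda\to\infty$. By (\ref{kick}), $\EE\to0$.

\paragraph{Proof of (b).} We need a discrete form of the Dirichlet inequality. Angular brackets denote the mean over a period.

\begin{lemma}\label{dir}
For each $\gamma<1$ there is $\mu\in(0,\frac12]$ with the following property. If $N\ge1/\mu$, every positive $N$-periodic sequence with $N\|\nabla\nu\|_2^2\le4\pi^2\gamma$ and $\langle1/\nu\rangle\le1+\mu$ has $\min\nu\ge\mu$.
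\end{lemma}

\noindent\emph{Proof.} Otherwise there are counterexamples with $\mu\to0$. Interpolate them linearly in $\alpha=n/N$. They are bounded in $H^1(\mathbb R/\mathbb Z)$, so a subsequence converges uniformly to a function $\nu\ge0$ that has a zero. Weak lower semicontinuity and Fatou's lemma give
\[
\int\nu'^2\,d\alpha\le4\pi^2\gamma\ ,\qquad \int\frac{d\alpha}\nu\le1\ .
\]
On a maximal interval $\mathcal I$ where $\nu>0$, use the coordinate $\xi=\int d\alpha/\nu$. Its range has length at most one, and $\sqrt\nu$ vanishes at both ends. Hence
\[
\frac14\int_{\mathcal I}\nu'^2\,d\alpha=\int(\partial_\xi\sqrt\nu)^2\,d\xi\ge\pi^2\int\nu\,d\xi=\pi^2|\mathcal I|\ .
\]
These intervals have total length one, because $1/\nu$ is integrable. Summing gives $\gamma\ge1$, a contradiction. \hfill$\square$

\medskip
For an axisymmetric solution, take $\nu=u/r^2$. Equation (\ref{chainE}) gives $N\|\nabla\nu\|_2^2\le4\pi^2\gamma$. Averaging $Q/u_n=d_n+f_n$ and using the Cauchy--Schwarz inequality gives
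\[
\langle1/\nu\rangle\le1+\frac1{\omega r}\sqrt{\frac{2\EE\,\langle1/\nu\rangle}N}\ .
\]
Thus $\langle1/\nu\rangle\le1+O(1/N)$, and Lemma~\ref{dir} applies at every instant.

For a general solution with $r\le c\,\omega$, we have $\delta^2\le c(1+\pi^2/2)$. Take $K=10/\mu$. For small $c$, the hypotheses of Lemma~\ref{key} hold at $t=0$. While they hold, that lemma and (\ref{area}) show that $\nu=a/r^2$ is positive and obeys
\[
\frac{u_n}{r^2}=\nu_n+O(\delta^2)\ ,\qquad \frac{d_n}\omega=\frac{1+O(\delta)}{\nu_n}\ ,\qquad N\|\nabla\nu\|_2^2\le4\pi^2\gamma\ ,\qquad \osc\nu\le\pi\ .
\]
Averaging the second relation gives $\langle1/\nu\rangle=1+O(\delta)$. So $\nu_n\ge\mu$ by Lemma~\ref{dir}, and $\nu_n\le1+\pi+O(\delta)\le5$. Together with $\sigma\le C_K\delta r$, these bounds make all the hypotheses of Lemma~\ref{key} hold strictly when $c$ is small. By continuity they hold forever, and so does $u_n\ge\mu r^2/2\ge\mu^2r^2$. This completes the proof of Result~\ref{pinch}.

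\section{Discussion}

The finite height introduced in~\cite{LRS} is essential for stability. Pinching a cylinder costs an energy that is inversely proportional to its height, and this barrier disappears in the infinite limit. The optimal kick is simple: the two halves of the cylinder are set moving in opposite directions along the axis, at speed $\pi R^2/(\lambda N)$. The pinch occurs no later than $t=\lambda NL/(4\pi R^2)$. Equivalently, a given excess energy $\EE$ defines a critical radius $(2\lambda^2N\EE/\pi^2T_0)^{1/4}$, above which a tall cylinder cannot be pinched axisymmetrically.

This is unrelated to the maximal radius $1/\omega$ proposed in~\cite{LRS}, which is not supported by the full action of~\cite{Myers}. With $\mathcal M^{IJ}=\delta^{IJ}+i\lambda[\Phi^I,\Phi^J]$, the expression under the square root of that action is
\[
\big(1-\lambda^2\dot\Phi^I(\mathcal M^{-1})_{IJ}\dot\Phi^J\big)\det\mathcal M\ .
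\]
Under the symmetrized trace, and with $\Omega=\omega R$, the cylinder gives
\[
\Big(1-\frac{\Omega^2}{1+\Omega^2}\Big)(1+\Omega^2)=1\ .
\]
The value $1-\Omega^4$ found in~\cite{LRS} comes from replacing $\mathcal M^{-1}$ by the identity. The absence of a maximal radius agrees with the known all-order results for supertubes~\cite{KMPW,Terashima}.

Our proofs concern the classical equations (\ref{eom}), which describe D0 branes at low speeds. They do not include radiation or quantum tunnelling. Two classical questions also remain open.

First, for thick cylinders without axial symmetry, Results~\ref{stab} and~\ref{pinch} fix the order $1/N$ of the critical energy but not its coefficient.

Second, a cylinder with $k_1\ge2$ lateral windings has $J=NQ/k_1$, and for $N\ge2$ it lies outside Results~\ref{stab} and~\ref{bind}. If $k_1$ and $N$ have a common factor, it is a direct sum of cylinders that can drift apart, so it is unstable. We have not decided the coprime case.

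\section{Appendix A: Error estimate for the Schr\"odinger limit}

We prove Result~\ref{schr} by the relative energy method; see~\cite{GLT} for its use in quantum hydrodynamics. In this appendix $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ are the $\ell^2$ norm and inner product, and a bar marks the reference motion. Constants may depend on $r$, $\omega$, $\varphi$ and $\tau_0$, but not on $\Lambda$.

\paragraph{The reference motion.} Let $\chi(\alpha,\tau)$ be the flow of the velocity field $\im(\partial_\xi\psi/\psi)$, with $\chi(\alpha,0)=\alpha$, and let $\nu=|\psi(\chi,\tau)|^2$. The continuity equation gives $\partial_\alpha\chi=1/\nu$, so $\partial_\xi=\nu\partial_\alpha$. Madelung's form of (\ref{S}) is then
\begin{equation}\label{mad}
\partial_\tau^2\chi=\frac1{4\nu}\,\partial_\xi\big(\nu\,\partial_\xi^2\ln\nu\big)=\tfrac14\,\partial_\alpha\big(\nu^2\partial_\alpha^2\nu\big)\ .
\end{equation}
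For $\tau\le\tau_0$, the function $\nu$ is bounded above and away from zero. The function $\chi-\alpha$ is smooth and periodic in the finite case. In the infinite case it is a Schwartz function, because $\psi-1$ is.

With $\tau=r^2t/(\omega\Lambda^2)$, set
\[
\bar y_n=\Lambda\omega\,\chi(n/\Lambda,\tau)\ ,\qquad v=\dot{\bar y}\ ,\qquad \bar u=\frac Q{\nabla\bar y}\ ,\qquad F=\frac{\bar u^2\nabla^2\bar u}{4Q}\ .
\]
On these sequences each $\nabla$ gains a factor $\Lambda^{-1}$ and each time derivative gains $\Lambda^{-2}$. For the differentiated sequences, passing from the supremum to the $\ell^2$ norm costs $\Lambda^{1/2}$. By the definition of $\bar u$, and by Taylor expansion of (\ref{mad}),
\begin{equation}\label{ref}
\dot{\bar u}=-\frac{\bar u^2\nabla v}Q\ ,\qquad \dot v_n=F_n-F_{n-1}+\mathcal R_n\ ,\qquad \|\mathcal R\|\lesssim\Lambda^{-7/2}\ .
\end{equation}

\paragraph{The relative energy.} Put $\tilde y=y-\bar y$ and $\tilde u=u-\bar u$, and define
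\[
H=\tfrac12\|\dot{\tilde y}\|^2+\tfrac12\|\dot\rho\|^2+\tfrac12\|\rho f\|^2+\tfrac18\|\nabla\tilde u\|^2\ .
\]
At $t=0$, the quantities $H$, $\tilde y$ and $\tilde u$ all vanish. We work on the maximal time interval on which $\tau\le\tau_0$ and $|\tilde u|\le\bar u/2$. Conservation of (\ref{chainE}), together with (\ref{chain}) and (\ref{ref}), gives
\begin{equation}\label{Hdot}
\dot H=\ip{\nabla v}{ud-Q-\frac{\bar u^2\nabla^2u}{4Q}}+\ip{F}{\dot d}+\tfrac14\ip{\nabla^2\bar u}{\dot u}-\ip{\mathcal R}{\dot{\tilde y}}\ .
\end{equation}
We substitute three exact identities. The first is the radial equation in (\ref{chain}), multiplied by $\rho^3$ and combined with $ud-Q=-uf$:
\begin{align*}
2Q(ud-Q)&=\tfrac12u^2\nabla^2u+3u\dot\rho^2-u^2f^2-\partial_t(\rho^3\dot\rho)\ ,\\
\dot d&=-Q\dot u/u^2-\dot f\ ,\\
\dot u\,(1-\bar u^2/u^2)&=\partial_t(\tilde u^2/u)-2\bar u^2\tilde u\,\nabla v/(Qu)\ .
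\end{align*}
We collect the total time derivatives in
\[
G=\frac1{2Q}\ip{\nabla v}{\rho^3\dot\rho}-\tfrac14\ip{\nabla^2\bar u}{\tilde u^2/u}+\ip Ff\ ,\qquad G(0)=0\ .
\]
The terms linear in $\tilde u$ cancel, because $u^2-\bar u^2-2\bar u^2\tilde u/u=(u+2\bar u)\tilde u^2/u$. What remains of (\ref{Hdot}) is
\begin{align*}
\partial_t(H+G)={}&\frac1{4Q}\ip{\nabla v}{6u\dot\rho^2-2u^2f^2+(u+\bar u)\,\tilde u\,\nabla^2\tilde u+\frac{u+2\bar u}u\,\tilde u^2\,\nabla^2\bar u}\\
&-\tfrac14\ip{\nabla^2\dot{\bar u}}{\tilde u^2/u}+\ip{\dot F}f-\ip{\mathcal R}{\dot{\tilde y}}\ .
\end{align*}

After one summation by parts, the term containing $\nabla^2\tilde u$ is at most a constant times $\Lambda^{-2}\|\nabla\tilde u\|^2+\Lambda^{-3}\|\tilde u\|\,\|\nabla\tilde u\|$. For the other terms we use
\[
|\nabla v|+|\nabla^2\bar u|\lesssim\Lambda^{-2},\quad |\nabla^2\dot{\bar u}|\lesssim\Lambda^{-4},\quad \|\nabla v\|+\|F\|\lesssim\Lambda^{-3/2},\quad \|\dot F\|\lesssim\Lambda^{-7/2}.
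\]
The outcome is
\begin{equation}\label{gr}
|\partial_t(H+G)|\lesssim\Lambda^{-2}\big(H+\Lambda^{-2}\|\tilde u\|^2+\Lambda^{-3}\big)\ ,\qquad |G|\lesssim\Lambda^{-3/2}\sqrt H+\Lambda^{-2}\|\tilde u\|^2\ .
\end{equation}

\paragraph{Closing the estimate.} The definitions of $f$ and $\bar u$ give
\begin{equation}\label{uy}
-\frac{Q\tilde u}{u\bar u}=\nabla\tilde y+f\ .
\end{equation}
Pairing with $\tilde u$ and summing by parts yields $\|\tilde u\|^2\lesssim\sqrt H\,\|\tilde y\|+H$. Let $S(t)=\Lambda^{-2}\int_0^tH$. Since $t\lesssim\Lambda^2$, we have $\|\tilde y\|\le\int_0^t\sqrt{2H}\lesssim\Lambda^2\sqrt S$, and therefore
\[
\Lambda^{-2}\|\tilde u\|^2\lesssim\sqrt{HS}+\Lambda^{-2}H\ .
\]
Now integrate (\ref{gr}), use that $S$ is non-decreasing, and absorb small multiples of $H$ on the left. For large $\Lambda$ this gives $H\lesssim\Lambda^{-3}+S$. Since $\dot S=\Lambda^{-2}H$, Gronwall's inequality yields
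\[
H\lesssim\Lambda^{-3}\ ,\qquad \|\tilde y\|\lesssim\Lambda^{1/2}\ ,\qquad \|\tilde u\|\lesssim\Lambda^{-1/2}\ .
\]
For large $\Lambda$ the condition $|\tilde u|\le\bar u/2$ is thus never saturated. The solution exists and obeys these bounds up to $\tau_0$.

Finally, (\ref{uy}) gives $\|\nabla\tilde y\|\lesssim\Lambda^{-1/2}$. In both the finite and the infinite case, any sequence $j$ obeys
\[
\max_n|j_n|^2\le\Lambda^{-1}\|j\|^2+2\|j\|\,\|\nabla j\|\ .
\]
Hence $\tilde u_n=O(1/\Lambda)$ and $\tilde y_n=O(1)$, uniformly in $n$ and $t$. Since $\bar u_n=r^2\nu(n/\Lambda,\tau)+O(1/\Lambda)$ and $\nu=|\psi(\chi,\tau)|^2$, this proves (\ref{limit}).

\end{document}
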